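\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Zbar}{\overline{\Z}_\ell}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cusp}{\mathrm{cusp}}
\numberwithin{equation}{section}
\begin{document}

\title[Eisenstein congruences and cyclotomic twists]
{Eisenstein congruences for Hilbert modular forms of weight $2$, and the theorems of Rohrlich and Washington}
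\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our aim is to prove the non-vanishing of cyclotomic twists of the central $L$-value of a Hilbert newform of parallel weight $2$ over a real abelian field of degree $n$. We assume that the form is congruent, modulo a good prime $\ell\ge n+2$, to an Eisenstein series attached to Dirichlet characters. For any finite set $S$ of primes, all but finitely many twists of one parity unramified outside $S$ are non-zero, and their $\ell$-adic valuations tend to $0$. This extends to such forms the theorems of D.\,Rohrlich and of L.\,Washington and E.\,Friedman.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Introduction}

In this paper, we use an Eisenstein congruence at one prime $\ell$ to control the central $L$-values of a Hilbert cusp form in the cyclotomic towers at all primes. Y.\,Hirano \cite{Hira2}, following R.\,Greenberg and V.\,Vatsal \cite{Gre--Vat}, used such a congruence to compute the Iwasawa invariants of certain twists in the tower at $\ell$ itself. At another prime $p$, the first question is whether the $p$-adic $L$-function is non-zero. In weight $2$ the only critical point is the center, so the question has no formal answer. Over $\Q$ it is settled by a theorem of D.\,Rohrlich \cite{Roh}.

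Let $F$ be a totally real field of degree $n\ge 2$, and let $\ell\ge n+2$ be a prime number unramified in $F$. We fix an isomorphism $\overline{\Q}_\ell\simeq\C$ and write $v$ for the $\ell$-adic valuation. Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\Q_\ell$, with uniformizer $\varpi$.

Let $\f$ be a cuspidal Hilbert newform over $F$ of parallel weight $2$ and level prime to $\ell$, with Fourier coefficients $C(\fr a,\f)$. Let $\psi_1,\psi_2$ be narrow ray class characters of $F$ with the same signature and with conductors prime to $\ell$. We assume that there is a non-zero ideal $\fr n$ prime to $\ell$ such that
\begin{equation}\tag{Eis}
C(\fr a,\f)\equiv\sum_{\fr b\fr b'=\fr a}\psi_1(\fr b)\psi_2(\fr b')N(\fr b')\pmod\varpi
\quad\text{for all $\fr a$ prime to $\fr n$.}
\end{equation}
For a primitive narrow ray class character $\chi$, let $\tau(\chi)$ be its Gauss sum, and put
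\[
D(s,\f,\chi)=\sum_{\fr a}C(\fr a,\f)\chi(\fr a)N(\fr a)^{-s}.
\]
For a Dirichlet character $\chi$, let $\chi_F$ be the primitive character of $F$ attached to $\chi\circ N$.

\begin{thm}\label{thm:main}
Let $\f$ satisfy {\rm(Eis)}. Assume that $F/\Q$ is abelian and that $\psi_i=\theta_{i,F}$ for Dirichlet characters $\theta_1,\theta_2$. For a finite set $S$ of prime numbers, let $\mathcal X_S$ be the set of primitive Dirichlet characters $\chi$ unramified outside $S\cup\{\infty\}$ such that $\theta_1\chi$ is odd. Then there is $\Omega\in\C^\times$ such that, with
\[
\mathcal L(\chi)=\tau(\chi_F^{-1})\,D(1,\f,\chi_F)/\Omega,
\]
the following hold for every $S$.
\begin{enumerate}[$(1)$]
\item $L(1,\f\otimes\chi_F)\neq0$ for all but finitely many $\chi\in\mathcal X_S$.
\item $v(\mathcal L(\chi))\to0$ as the conductor of $\chi\in\mathcal X_S$ tends to infinity. Moreover, $\mathcal L(\chi)$ is an $\ell$-adic unit whenever the prime-to-$\ell$ part of the order of $\chi$ is sufficiently large. In particular, if $\ell\notin S$, it is a unit for all but finitely many $\chi\in\mathcal X_S$.
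\item For every prime $p$ at which $\f$ is ordinary, the cyclotomic $p$-adic $L$-function of $\f$ is non-zero on each branch whose parity is opposite to that of $\theta_1$. For $p=\ell$, these branches have $\mu$-invariant $0$ with respect to $\Omega$.
\end{enumerate}
\end{thm}

The set $S$ may contain $\ell$, primes ramified in $F$, and primes at which $\f$ is ramified or non-ordinary. No non-zero central value is assumed. For every real abelian $F\ne\Q$ there are infinitely many such $\f$ whose $2n$-dimensional Galois representation over $\Q$ is irreducible (Proposition \ref{prop:exist}). Thus the theorem applies to irreducible $L$-functions of arbitrarily large degree. It also applies to elliptic curves with a point of order $\ell$, including over certain non-abelian fields (Corollary \ref{cor:elliptic}).

For $F=\Q$, the idea of combining an Eisenstein congruence with the indivisibility of Bernoulli numbers goes back to B.\,Mazur \cite{Maz} and G.\,Stevens \cite{Ste}. Without such a congruence, W.\,He and X.\,Yan \cite{He--Yan} prove an analogue of (2) over $\Q$ for the $\Z_2$- and $\Z_3$-extensions, and reduce the other $\Z_p$-extensions to a conjecture on cusps.

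For $F\neq\Q$, the closest work is that of Hirano \cite{Hira1}, \cite{Hira2}. He proves a congruence of $L$-values when $F$ has narrow class number one, three cohomology groups are torsion-free, certain Iwasawa $\mu$-invariants vanish, and the conductor of $\chi$ is divisible by the level. Theorem \ref{thm:main} needs a congruence free of these conditions, and we prove one in Theorem \ref{thm:cong}. The non-vanishing of the $p$-adic $L$-function in weight $2$ appears as a hypothesis in the work of D.\,Loeffler and S.\,Zerbes \cite{Loe--Zer}. A non-vanishing statement for characters of $p$-power conductor is announced in the preprint \cite{VO} of J.\,Van Order; we make no use of it.

\begin{rem}
We do not prove Rohrlich's theorem for an arbitrary Hilbert newform, nor for characters of the other parity. Sections \ref{sec:HMF}--\ref{sec:values} apply to every totally real field. The abelian hypothesis enters only in \S\ref{sec:proof}, through the theorems of Ferrero--Washington \cite{Fe--Wa} and Washington--Friedman \cite{Was78}, \cite{Frie}, which we are unable to extend to other fields.
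\end{rem}

The argument has four steps.

\textbf{Step 1.} To compare the cohomology classes of $\f$ and of the Eisenstein series.

We show that, modulo $\varpi$, the Eisenstein line in the middle cohomology lies in the lattice of $\f$ (Proposition \ref{prop:line}). The use of Fontaine--Laffaille theory here is due to Hirano \cite[\S7]{Hira1}. We apply it only to cohomology modulo torsion.

\textbf{Step 2.} To prove that the Eisenstein class has no denominator.

A denominator would produce a congruence with cuspidal cohomology deeper than the constant terms allow. This principle comes from work of G.\,Harder, C.\,Skinner, and T.\,Berger (see \cite{Ber}), and Hirano applies it under a torsion-freeness assumption. We avoid the assumption by constructing the required integral classes from modular symbols (Lemma \ref{lem:residue}, Proposition \ref{prop:integral}).

\textbf{Step 3.} To express the twisted $L$-values as periods over compact cycles.

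We prove that the boundary of a twisted modular symbol vanishes in homology with $\Zbar$-coefficients, torsion included, for all but finitely many characters (Proposition \ref{prop:boundary}). Hence the congruence of Step 1 need not be lifted to relative cohomology.

\textbf{Step 4.} To apply the theorems of Ferrero--Washington and Washington--Friedman.

\medskip
The sections are arranged as follows. In \S\ref{sec:HMF} we fix the setting. Steps 1, 2, 3, and 4 occupy \S\ref{sec:classes}, \S\ref{sec:integrality}, \S\ref{sec:values}, and \S\ref{sec:proof}. In \S\ref{sec:examples} we give examples.

\tableofcontents

\subsection{Notation}

Let $\fr o$, $\fr d$, $\Delta_F$, and $\A_f$ be the ring of integers, the different, the discriminant, and the ring of finite adeles of $F$. A subscript $+$ indicates total positivity (of the determinant, for matrices). We put $G=\GL_2$, let $B$ be its upper triangular subgroup, and write
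\[
d(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}.
\]
For a prime $\fr q$ of $F$, let $\varpi_{\fr q}\in\A_f^\times$ be a uniformizer at $\fr q$. Let $\fr H$ be the upper half plane, and $\Zbar$ the ring of integers of $\overline\Q_\ell$. We write $\alpha\sim\beta$ if $\alpha\in\beta\,\Zbar^\times$. Note that $\ell\ge5$.

\section{Hilbert modular varieties and Hilbert modular forms}\label{sec:HMF}

\subsection{Hilbert modular varieties and their cusps}

For an open compact subgroup $K\subset G(\A_f)$, we put
\[
Y(K)=G(F)\backslash\bigl((\C\setminus\R)^n\times G(\A_f)/K\bigr)
=G(F)_+\backslash\bigl(\fr H^n\times G(\A_f)/K\bigr).
\]
We only use groups $K=K^\ell\times G(\fr o\otimes\Z_\ell)$ with $K^\ell$ sufficiently small. Then $Y(K)$ is a complex manifold. The group $W=\{\pm1\}^n$ acts on it by conjugating the coordinates. Let $K_1(\fr m)$ be the group of matrices in $G(\widehat{\fr o})$ with bottom row congruent to $(0,1)$ modulo $\fr m$.

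At a cusp $s$, the boundary component of the Borel--Serre compactification is a classifying space of a polycyclic group $P_s$, and there is an exact sequence
\[
0\to L_s\to P_s\to U_s\to 0 .
\]
Here $L_s\simeq\Z^n$ is the lattice of translations, and $U_s\simeq\Z^{n-1}$ is a subgroup of finite index in $\fr o_+^\times$. For $0<j<n$, the trivial character of $U_s$ does not occur in $\bigwedge^j(L_s\otimes\R)$. Hence
\begin{equation}\label{eq:Ps}
H_{n-1}(P_s,\Q)=H_{n-1}(U_s,\Q),\qquad H_n(P_s,\Q)=\Q\,[T_s].
\end{equation}
Here $T_s$ is the torus $\R^n/L_s$ at a large fixed height, oriented by $dx_1\wedge\dots\wedge dx_n$ after $s$ is moved to $\infty$ by $G(F)_+$. For a class $x$ of degree $n$, we call $r_s(x)=\langle x,T_s\rangle$ its \emph{residue} at $s$.

\subsection{Hilbert modular forms}

We identify a Hilbert modular form $\g$ of parallel weight $2$ and level $K$ with a holomorphic $n$-form $\omega_\g$ on $Y(K)$. For $h\in G(\A_f)$, write the pull-back of $\omega_\g$ under $z\mapsto[z,h]$ as $(2\pi i)^ng_h(z)\,dz_1\wedge\dots\wedge dz_n$. Let $\phi_\g(h)$ be the constant term of $g_h$. The function $\phi_\g$ is left invariant under $u(\A_f)$. If $K=K_1(\fr m)$ and $t\in\A_f^\times$ generates the ideal $\fr a$, then
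\begin{equation}\label{eq:q}
g_{d(t)}(z)=\phi_\g(d(t))+N(\fr a)^{-1}\sum_{0\ll\xi\in(\fr a\fr d)^{-1}}C(\xi\fr a\fr d,\g)\,e^{2\pi i\,\mathrm{Tr}(\xi z)} .
\end{equation}

There is an Eisenstein series $\E$ whose coefficients $C(\fr a,\E)$ are the right-hand sides of (Eis) \cite[Proposition 3.4]{Shi}. The hypothesis (Eis) remains true when $\fr n$ is multiplied by an ideal prime to $\ell$. So we may assume that $\fr n\ne\fr o$, that $\fr n$ is divisible by the levels of $\f$ and $\E$, and that $K_1(\fr n)$ is sufficiently small. We put
\[
\fr m=\fr n^3,\qquad Y=Y(K_1(\fr m)).
\]
Let $\f^\flat$ and $\E^\flat$ be the forms of level $K_1(\fr m)$ obtained from $\f$ and $\E$ by removing the Euler factors at the primes dividing $\fr n$. All their coefficients $C(\fr a,\cdot)$ are congruent modulo $\varpi$. Both forms are killed by $U(\fr q)$ for $\fr q\mid\fr n$. Equivalently, the sum of their right translates by $u(b)$, for $b\in\fr q^{-1}\fr o_{\fr q}/\fr o_{\fr q}$, is zero.

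The constant term of $\E$, and hence that of $\E^\flat$, lies in a principal series. That is, there is a character $\eta$ of finite order such that
\begin{equation}\label{eq:induced}
\phi_{\E^\flat}(\mathrm{diag}(b_1,b_2)h)=\eta(b_1,b_2)\,|b_1/b_2|\,\phi_{\E^\flat}(h).
\end{equation}
For $h\in B(\A_f)$ we have $\phi_{\E^\flat}(hu(b))=\phi_{\E^\flat}(h)$. Summing over $b$ as above gives
\begin{equation}\label{eq:vanishB}
\phi_{\E^\flat}(h)=0\qquad(h\in B(\A_f)).
\end{equation}
From now on, $\omega_\f$ and $\omega_\E$ denote the $n$-forms of $\f^\flat$ and $\E^\flat$.

\subsection{The middle cohomology}

By \cite{Ha} (see also \cite[Chapter III]{Frei}), there is a Hecke-equivariant decomposition
\begin{equation}\label{eq:Harder}
H^n(Y(K),\C)=H^n_\cusp\oplus H^n_{\mathrm{inv}}\oplus H^n_{\mathrm{Eis}}
\end{equation}
with the following properties.
\begin{enumerate}[$(a)$]
\item $H^n_\cusp$ is the direct sum of the $2^n$ translates under $W$ of the space of holomorphic cusp forms. The operators $T(\fr q)$ at good primes act semisimply on it, with systems of eigenvalues that do not occur in the other two summands.
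\item $H^n_{\mathrm{inv}}$ is spanned, on each component, by products of the forms $dz_j\wedge d\bar z_j/\mathrm{Im}(z_j)^2$. Right translation by $\SL_2(\A_f)$ fixes these forms.
\item $H^n_{\mathrm{Eis}}$ is the space of holomorphic Eisenstein series. The residues are injective on it and vanish on the other two summands.
\end{enumerate}

Let $\mathbb T$ be the polynomial algebra over $\OO$ in $T(\fr q)$ for $\fr q\nmid\fr m\ell$ and $U(\fr q)$ for $\fr q\mid\fr m$. We put
\[
H=H^n(Y,\OO)/(\text{torsion}).
\]
Let $H_\f$ and $H_\E$ be the submodules of $H$ on which $\mathbb T$ acts as it does on $\f^\flat$ and on $\E^\flat$, respectively. For a character $\epsilon$ of $W$, a superscript $\epsilon$ denotes the $\epsilon$-component.

\begin{lem}\label{lem:mult}
We have $H_\E\otimes\C=\C[\omega_\E]\ne0$. For every character $\epsilon$ of $W$, we have $H_\f^\epsilon\otimes\C=\C[\omega_\f]^\epsilon\neq0$.
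\end{lem}
\begin{proof}
For $\fr q\mid\fr m$, the operator $U(\fr q)$ acts on $H^n_{\mathrm{inv}}$ as $N(\fr q)$ times a permutation of the components. It is therefore invertible there, and $H^n_{\mathrm{inv}}$ contributes to neither eigenspace.

For a holomorphic eigenform, the eigenvalues of $T(\fr q)$ for almost all $\fr q$ determine the Euler factors at all $\fr q\nmid\fr m$. If the form is also killed by $U(\fr q)$ for all $\fr q\mid\fr m$, then it is determined by the coefficient $C(\fr o,\cdot)$. The lemma now follows from $(a)$ and $(c)$.
\end{proof}

In particular, $W$ acts on $H_\E$ through a character, which we denote by $\epsilon$ from now on.

\section{Congruence between cohomology classes}\label{sec:classes}

\subsection{The integral comparison theorem}\label{sub:FL}

In this subsection, we state the results from arithmetic geometry that we use.

The varieties $Y(K)$ have compatible smooth models over $\Z_\ell$, on whose tower the prime-to-$\ell$ part of $G(\A_f)$ acts. Each has smooth proper toroidal compactifications $X$, whose boundary $Z$ is a relative divisor with simple normal crossings (\cite{Rap}, \cite[\S1]{Dim05}, \cite{Dia}). We put
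\[
D(K)=\bigl(H^n(X,\Omega^\bullet(\log Z))\otimes_{\Z_\ell}\OO\bigr)/(\text{torsion}).
\]
Then $D(K)\otimes_\OO\C=H^n(Y(K),\C)$.

For $K=K_1(\fr m)$ we have the $q$-expansion principle. It says that $\omega_\g$ belongs to $H^0(X,\Omega^n(\log Z))\otimes\OO$ if and only if the expansions \eqref{eq:q} with $\fr a$ prime to $\ell$ have coefficients in $\OO$. Here we use $\sqrt{\Delta_F}\in\OO^\times$.

Let $\mathcal C$ be the category of finitely generated $\OO$-modules with an action of $\mathrm{Gal}(\overline\Q_\ell/\Q_\ell)$ that come from Fontaine--Laffaille modules with filtration in $[0,\ell-2]$. It is closed under subquotients. The covariant functor $\DD$ that recovers the Fontaine--Laffaille module is exact, faithful, and $\OO$-linear, and it preserves ranks \cite{Fo--La}. Since $n\le\ell-2$, the following theorem of G.\,Faltings applies.

\begin{thm}[{\cite[Theorem 5.3]{Fal}}]\label{thm:Faltings}
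The module $H^n(Y(K),\OO)/(\mathrm{torsion})$, viewed as \'etale cohomology, belongs to $\mathcal C$. Its image under $\DD$ is $D(K)$, compatibly with pull-backs. The module $H^0(X,\Omega^n(\log Z))\otimes\OO$ maps isomorphically onto $\mathrm{Fil}^nD(K)$, which is a direct summand of $D(K)$.
\end{thm}

After passing to a smaller level prime to $\ell$, a Hecke operator away from $\ell$ becomes a sum of pull-backs. So the comparison commutes with these operators. It is used in this form in \cite{Dim05} and \cite[\S7]{Hira1}.

\subsection{The Eisenstein line modulo $\varpi$}

\begin{prop}\label{prop:line}
We have $\DD(H_\E)=\OO\,\omega_\E$ and $H_\E\subset H_\f^\epsilon+\varpi H$.
\end{prop}
\begin{proof}
Put $D=D(K_1(\fr m))$. By \eqref{eq:vanishB}, (Eis), and the $q$-expansion principle,
\[
\omega_\f,\ \omega_\E\in\mathrm{Fil}^nD,\qquad \omega_\E-\omega_\f\in\varpi\,\mathrm{Fil}^nD .
\]
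Since $C(\fr o,\E^\flat)=1$ and $\mathrm{Fil}^nD$ is a direct summand, $\omega_\E\notin\varpi D$.

By exactness, $\DD(H_\E)$ and $\DD(H_\f)$ are the corresponding $\mathbb T$-eigenspaces in $D$. The first has rank one by Lemma \ref{lem:mult}, so it equals $\OO\omega_\E$. The second contains $\omega_\f$. Therefore $\DD$ sends the morphism
\[
H_\E\longrightarrow H/(H_\f+\varpi H)
\]
of $\mathcal C$ to zero. Since $\DD$ is faithful, $H_\E\subset H_\f+\varpi H$. As $\ell$ is odd, we may project to the $\epsilon$-component.
\end{proof}

\section{Integrality of the Eisenstein class}\label{sec:integrality}

\subsection{Classes with prescribed residues}

In this subsection, we construct integral classes on a covering of $Y$.

Fix a prime $\fr q\mid\fr n$ and a positive integer $m\in\fr m$ prime to $\ell$. Let $K^\sharp\subset G(\A_f)$ be the stabilizer of the lattice of column vectors $\widehat\Lambda=\fr q^{-1}\widehat{\fr o}\oplus\widehat{\fr o}$. Let $K'\subset K^\sharp$ be the subgroup acting trivially on $\widehat\Lambda/m\widehat\Lambda$. Then $K'\subset K_1(\fr m)$, and we have a covering
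\[
\pi\colon Y'=Y(K')\to Y .
\]
The component of $Y'$ through $h\in G(\A_f)$ is $\Gamma'\backslash\fr H^n$, where
\[
\Lambda=F^2\cap h\widehat\Lambda,\qquad \Gamma'=\{\gamma\in\GL(\Lambda)_+\mid\gamma\equiv1\bmod m\}.
\]
The group $\SL(\Lambda)$ acts on this component. By strong approximation, each element of $K^\sharp\cap\SL_2(\A_f)$ acts on it as some element of $\SL(\Lambda)$ does.

We call two cusps of $Y'$ \emph{related} if they lie on the same component and in the same $\SL(\Lambda)$-orbit. Let $e_s$ be the characteristic function of a cusp $s$.

\begin{lem}\label{lem:residue}
If $s$ and $s'$ are related, then $e_s-e_{s'}$ is the vector of residues of a class in $H^n(Y',\Z)$.
\end{lem}
\begin{proof}
We work on one component. Let $\mathcal R$ be the group of residue vectors of integral classes. It is stable under $\SL(\Lambda)$. Represent $s$ by a line in $F^2$, and choose a line $s_1$ with $\Lambda=(\Lambda\cap s)\oplus(\Lambda\cap s_1)$. We use coordinates adapted to this decomposition.

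The product of the $n$ geodesics from $s$ to $s_1$, divided by the diagonal subgroup of $\Gamma'$, maps properly to $\Gamma'\backslash\fr H^n$. Its Poincar\'e dual is an integral class of degree $n$. The diagonal part of a triangular element of $\Gamma'$ again lies in $\Gamma'$. Hence the diagonal subgroup maps onto both $U_s$ and $U_{s_1}$. It follows that the two ends of the cycle meet $T_s$ and $T_{s_1}$, respectively, in one point, transversally. Thus
\[
\alpha e_s+\beta e_{s_1}\in\mathcal R\qquad\text{for some }\alpha,\beta\in\{\pm1\}.
\]
Applying an element $\gamma\in\SL(\Lambda)$ that fixes $s_1$ and subtracting, we get $e_{\gamma s}-e_s\in\mathcal R$.

The set of all $\gamma\in\SL(\Lambda)$ with $e_{\gamma s}-e_s\in\mathcal R$ is a subgroup. It contains $\Gamma'\cap\SL(\Lambda)$ and the unipotent elements fixing $s$ or $s_1$. These unipotent elements generate $\SL(\Lambda/m\Lambda)\simeq\SL_2(\fr o/m\fr o)$. So the subgroup is all of $\SL(\Lambda)$.
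\end{proof}

\subsection{Integrality}

\begin{prop}\label{prop:integral}
The class $[\omega_\E]/(2\pi i)^n$ belongs to $H_\E\otimes_\OO\Zbar$.
\end{prop}
\begin{proof}
Let $x$ be a generator of $H_\E$, and write $x=c\,[\omega_\E]/(2\pi i)^n$. We must show $v(c)\le0$. For each cusp $s$ of $Y'$, put
\[
a_s=(2\pi i)^{-n}r_s(\pi^*[\omega_\E]),\qquad\text{so that}\qquad r_s(\pi^*x)=c\,a_s .
\]
The numbers $ca_s$ lie in $\OO$ and are not all zero. Let $(\varpi^k)$ be the ideal that they generate. It suffices to show that $a_s\in\varpi^k\Zbar$ for all $s$.

Put $H'=H^n(Y',\OO)/(\text{torsion})$ and $D'=D(K')$. Let $H'_\cusp$ and $D'_\cusp$ be their intersections with $H^n_\cusp$. Both are cut out by the same Hecke operators, so $\DD(H'_\cusp)=D'_\cusp$.

The group $u(\fr q^{-1}\fr o_{\fr q})\subset K^\sharp$ acts on $Y'$ through a finite quotient of order prime to $\ell$. Let $A$ be the operator of averaging over it. It preserves $H'$. We have $A\pi^*x=0$, because $U(\fr q)\E^\flat=0$. On the other hand, $A$ does not change the sum of the residues over a class of related cusps. Hence every such sum vanishes for $\pi^*x$.

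By Lemma \ref{lem:residue}, there is therefore $y\in H'$ such that all residues of $\pi^*x-\varpi^ky$ vanish. This class lies in $H^n_\cusp\oplus H^n_{\mathrm{inv}}$. The operator $1-A$ fixes $\pi^*x$, preserves $H^n_\cusp$, and kills $H^n_{\mathrm{inv}}$. Thus
\[
\pi^*x-\varpi^k(1-A)y\in H'_\cusp .
\]
In other words, the morphism $\pi^*\colon H_\E\to H'/(H'_\cusp+\varpi^kH')$ is zero. Applying $\DD$ and Proposition \ref{prop:line}, we obtain
\begin{equation}\label{eq:dRcong}
\pi^*\omega_\E\in D'_\cusp+\varpi^kD' .
\end{equation}

Given $s$, choose a $\Zbar$-point of the toroidal boundary above $s$ at which $n$ components meet. The iterated Poincar\'e residue at this point is a linear map $D'\to\Zbar$. Over $\C$ it equals $\pm(2\pi i)^{-n}r_s$, since a small torus around the point is homologous to $\pm T_s$. In particular it kills $D'_\cusp$. Applying it to \eqref{eq:dRcong} gives $a_s\in\varpi^k\Zbar$.
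\end{proof}

\begin{cor}\label{cor:classes}
There is $\Omega\in\C^\times$ such that $[\omega_\f]^\epsilon/\Omega$ and $[\omega_\E]/(2\pi i)^n$ belong to $H\otimes\Zbar$ and are congruent modulo $\varpi$.
\end{cor}
\begin{proof}
By Propositions \ref{prop:line} and \ref{prop:integral}, $[\omega_\E]/(2\pi i)^n$ is congruent to an element of $H_\f^\epsilon\otimes\Zbar$. We may take this element to be non-zero. Now apply Lemma \ref{lem:mult}.
\end{proof}

We fix this $\Omega$ for the rest of the paper.

\section{Congruence between special values}\label{sec:values}

\subsection{Modular symbols and Mellin transform}\label{sub:Mellin}

In \S\ref{sub:Mellin} and \S\ref{sub:boundary}, we work on $Y_1=Y(K_1(\fr m_1))$, where $\fr m_1$ is a multiple of $\fr m$ prime to $\ell$.

Let $\chi$ be a narrow ray class character of conductor $\fr c$. We view it as a character of
\[
\mathrm{Cl}^+(\fr c)=F_+^\times\backslash\A_f^\times/\{w\in\widehat{\fr o}^\times\mid w\equiv1\bmod\fr c\}.
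\]
Let $E_{\fr c}$ be the group of totally positive units congruent to $1$ modulo $\fr c$. Choose $x_{\fr c}\in\A_f$ whose component at $\fr q$ generates $\fr c^{-1}\fr o_{\fr q}$ if $\fr q\mid\fr c$, and is $0$ otherwise. For $t\in\mathrm{Cl}^+(\fr c)$, let $C_t$ be the relative cycle
\[
\R_+^n/E_{\fr c}\to Y_1,\qquad y\mapsto[\,iy,\ d(t)u(x_{\fr c})\,].
\]
We put $C_\chi=\sum_t\chi(t)C_t$. The group $W$ permutes the $C_t$ and acts on $C_\chi$ through the signature of $\chi$.

Suppose that $t$ generates the ideal $\fr a$. Choose $a\in F$ with $a+tx_{\fr c}\in t\widehat{\fr o}$. Then $a$ generates $\fr a\fr c^{-1}/\fr a$, and $C_t$ is the image of $a+i\R_+^n$ in the component through $d(t)$. Its ends are at the cusps $\infty$ and $a$. If $t$ is replaced by $tw$ with $w\in\widehat{\fr o}^\times$, the component is unchanged, and $a$ is replaced by $\tilde wa$ for any $\tilde w\in\fr o$ congruent to $w$ modulo $\fr c$.

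\begin{lem}\label{lem:Mellin}
Suppose that $\g$ has constant term $0$ at both ends of every $C_t$. Then
\[
\int_{C_\chi}\omega_\g=\zeta_\chi\,\Delta_F\,\tau(\chi^{-1})\,D(1,\g,\chi),
\]
where $\zeta_\chi$ is a root of unity independent of $\g$.
\end{lem}
\begin{proof}
This is the usual Birch formula (cf.\ \cite[\S3.1]{Hira2}). The integrand decays exponentially at both ends. After inserting the factor $(y_1\cdots y_n/N(\fr a\fr d))^{s-1}$, the integral over $C_t$ is therefore entire in $s$. For $\mathrm{Re}(s)$ large, \eqref{eq:q} shows that it equals
\[
(-1)^n\Delta_F\Bigl(\frac{\Gamma(s)}{(2\pi)^{s-1}}\Bigr)^n
\sum_{\xi\bmod E_{\fr c}}\frac{C(\xi\fr a\fr d,\g)\,e^{2\pi i\,\mathrm{Tr}(\xi a)}}{N(\xi\fr a\fr d)^{s}} .
\]
Multiply by $\chi(t)$, sum over $t$, and collect the terms with $\xi\fr a\fr d=\fr b$. They are indexed by $(\fr o/\fr c)^\times$. Since $\chi$ is primitive, the resulting character sum is $\chi(\fr b)\tau(\chi^{-1})$ times a root of unity independent of $\fr b$. Now put $s=1$.
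\end{proof}

\subsection{The boundary of a twisted modular symbol}\label{sub:boundary}

\begin{prop}\label{prop:boundary}
There is an integer $M\ge1$, depending only on $Y_1$ and $\ell$, with the following property. If $\fr c\nmid M$, then the boundary of $C_\chi$ is zero in $H_{n-1}(\partial Y_1,\Zbar)$, where $\partial Y_1$ is the Borel--Serre boundary.
\end{prop}
\begin{proof}
Choose $k$ such that $\ell^k$ kills the torsion of $H_{n-1}(P_s,\Z_\ell)$ for each of the finitely many cusps $s$. Polycyclic groups are good in the sense of \cite[I, \S2.6]{Ser}. So every element of the finite group $H^{n-1}(P_s,\Z/\ell^k)$ is inflated from a finite quotient of $P_s$. Hence there is $M_0\ge1$ such that, for all $s$, every such element is inflated from $P_s/M_0L_s$.

We first prove the following claim.
\begin{itemize}
\item[$(*)$] If two homomorphisms $\Z^{n-1}\to P_s$ agree modulo $M_0L_s$, then they send the fundamental class to the same element of $H_{n-1}(P_s,\Z_\ell)$.
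\end{itemize}
The difference of the two images pairs to zero with $H^{n-1}(P_s,\Z/\ell^k)$, so it is divisible by $\ell^k$. It is torsion by \eqref{eq:Ps}. By the choice of $k$, it is zero.

Choose a positive integer $m_1\in\fr m_1$, and put $M=M_0m_1$. We show that
\begin{equation}\label{eq:bd}
\partial C_{tw}=\partial C_t\ \text{ in }H_{n-1}(\partial Y_1,\Z_\ell)
\qquad\text{for }w\in\widehat{\fr o}^\times,\ w\equiv1\bmod M .
\end{equation}
Let $\Gamma\backslash\fr H^n$ be the component through $d(t)$, and put $\Lambda=\fr a\oplus\fr o$. The group $\Gamma$ contains every element of $\GL(\Lambda)_+$ congruent to $1$ modulo $m_1$. A unipotent element $1+\nu$ congruent to $1$ modulo $M$ equals $(1+\nu/M_0)^{M_0}$. If it fixes the cusp $s$, it therefore lies in $M_0L_s$.

Let $a$ correspond to $t$ as in \S\ref{sub:Mellin}. Then $a'=\tilde wa$ corresponds to $tw$, where we take $\tilde w\equiv w\bmod M\fr c$. Define
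\[
j_a\colon E_{\fr c}\to\Gamma,\qquad j_a(e)=\begin{pmatrix}e&(1-e)a\\0&1\end{pmatrix}.
\]
Its image fixes $\infty$ and $a$. Up to fixed signs, the two ends of $C_t$ are the images of the fundamental class of $E_{\fr c}$ under $j_a$ in $P_\infty$ and in $P_a$.

The element $j_{a'}(e)j_a(e)^{-1}$ is the translation by $(\tilde w-1)(1-e)a\in M\fr a$. So $j_{a'}\equiv j_a\bmod M$, and by $(*)$ the ends at $\infty$ agree.

The column vectors $\mathbf v={}^t(a,1)$ and $\mathbf v'={}^t(a',1)$ are primitive in $\fr c^{-1}\Lambda$ and congruent modulo $M\fr c^{-1}\Lambda$. Hence there is $\gamma\in\SL(\Lambda)$ with $\gamma\equiv1\bmod M$ and $\gamma\mathbf v'=\mathbf v$. To see this, write $\fr c^{-1}\Lambda=\fr o\mathbf v'\oplus\fr b\mathbf v''$ and $\mathbf v=\alpha\mathbf v'+\beta\mathbf v''$. Then $\alpha\equiv1\bmod M$, $\beta\in M\fr b$, and $\alpha\fr o+M\beta\fr b^{-1}=\fr o$. A solution of $\alpha\delta-\beta\beta'=1$ with $\delta\in\fr o$ and $\beta'\in M\fr b^{-1}$ gives the second column of $\gamma$.

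Both $\gamma j_{a'}(e)\gamma^{-1}$ and $j_a(e)$ fix $\mathbf v$ and have determinant $e$. Their ratio is thus unipotent, fixes the cusp $a$, and is congruent to $1$ modulo $M$. By $(*)$ the other ends agree as well. This proves \eqref{eq:bd}.

If $\fr c\nmid M$, then $\chi$ is non-trivial on the subgroup of $\mathrm{Cl}^+(\fr c)$ formed by the elements $w$ in \eqref{eq:bd}. The sum of $\chi$ over each coset of this subgroup is $0$. Hence $\partial C_\chi=0$.
\end{proof}

\subsection{The congruence}

The form $\E^\flat$ need not vanish at the finite ends of the $C_t$. We correct this with an auxiliary prime.

\begin{thm}\label{thm:cong}
Let $F$ be any totally real field of degree $n\geq2$, let $\ell\ge n+2$ be unramified in $F$, and assume {\rm(Eis)}. Let $\fr r$ be a prime of $F$ whose residue characteristic is prime to $\ell\fr n$. Then there is $\lambda\in\Zbar^\times$ such that
\[
(\chi(\fr r)-\lambda)\,\tau(\chi^{-1})
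\left(\frac{D(1,\f^\flat,\chi)}{\Omega}-\frac{D(1,\E^\flat,\chi)}{(2\pi i)^n}\right)\in\varpi\Zbar
\]
for all but finitely many narrow ray class characters $\chi$ unramified at $\fr r$ with $\psi_1\chi$ totally odd.
\end{thm}
\begin{proof}
Take $\fr m_1=\fr m\fr r$. Define $\pi_1,\pi_2\colon Y_1\to Y$ by $\pi_1[z,h]=[z,h]$ and $\pi_2[z,h]=[z,h\,d(\varpi_{\fr r})^{-1}]$. With $\eta$ as in \eqref{eq:induced}, put
\[
\lambda=\eta(1,\varpi_{\fr r}^{-1})N(\fr r)^{-1},\qquad R=\pi_2^*-\lambda\pi_1^* .
\]
The operator $R$ commutes with $W$ and preserves cohomology with coefficients in $\Zbar$. By \eqref{eq:q}, for $\g=\f^\flat$ and $\g=\E^\flat$ we have
\begin{equation}\label{eq:R}
D(s,R\g,\chi)=(\chi(\fr r)N(\fr r)^{1-s}-\lambda)\,D(s,\g,\chi).
\end{equation}

Put $h=d(t)u(x_{\fr c})$ and $w_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The constant terms of $R\E^\flat$ at the two ends of $C_t$ are $\phi_{R\E^\flat}(h)$ and $\phi_{R\E^\flat}(w_0h)$. The first is $0$ by \eqref{eq:vanishB}. Since $\fr r\nmid\fr c$, we have
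\[
w_0h\,d(\varpi_{\fr r})^{-1}=\mathrm{diag}(1,\varpi_{\fr r}^{-1})\,w_0h .
\]
So the second is $0$ by \eqref{eq:induced} and the choice of $\lambda$.

Suppose that $\fr c\nmid M$, with $M$ as in Proposition \ref{prop:boundary}. This excludes finitely many $\chi$. Let $\partial_0$ be the union of the boundary components that contain an end of some $C_t$. It is stable under $W$. By Proposition \ref{prop:boundary}, the class of $C_\chi$ in homology relative to $\partial_0$ lifts to a class $z_\chi\in H_n(Y_1,\Zbar)$. We may choose $z_\chi$ so that $W$ acts on it through the signature of $\chi$.

The forms $R\omega_\f$ and $R\omega_\E$ decay exponentially along $\partial_0$. Their periods over $z_\chi$ are therefore their integrals over $C_\chi$. By Lemma \ref{lem:Mellin} and \eqref{eq:R},
\begin{equation}\label{eq:period}
\begin{aligned}
\langle R[\omega_\f],z_\chi\rangle&=\zeta_\chi\Delta_F(\chi(\fr r)-\lambda)\,\tau(\chi^{-1})D(1,\f^\flat,\chi),\\
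\langle R[\omega_\E],z_\chi\rangle&=\zeta_\chi\Delta_F(\chi(\fr r)-\lambda)\,\tau(\chi^{-1})D(1,\E^\flat,\chi).
\end{aligned}
\end{equation}

We claim that the common signature of these $\chi$ is $\epsilon$. Choose one of them such that $\psi_1\chi$ and $\psi_2\chi$ are ramified at every prime dividing $\fr n$. Both characters are totally odd, so
\[
D(1,\E^\flat,\chi)=L_F(1,\psi_1\chi)L_F(0,\psi_2\chi)\ne0 .
\]
Also $\chi(\fr r)\ne\lambda$, as their complex absolute values differ. Hence $z_\chi$ pairs non-trivially with a class of sign $\epsilon$, which proves the claim.

It follows that $\langle R[\omega_\f],z_\chi\rangle=\langle R[\omega_\f]^\epsilon,z_\chi\rangle$. Apply $R$ to the congruence of Corollary \ref{cor:classes}, pair with $z_\chi$, and use \eqref{eq:period}.
\end{proof}

\section{Non-vanishing of cyclotomic twists}\label{sec:proof}

In this section, we work under the assumptions of Theorem \ref{thm:main}. We may enlarge $S$, so we assume that $\ell\in S$. Since $F$ and the $\psi_i$ are unramified at $\ell$, so are the $\theta_i$.

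\subsection{Dirichlet $L$-values and Euler factors}

Write $\prod_{p\in S}\Z_p^\times$ as the product of a finite group, of $\prod_{p\in S\setminus\{\ell\}}\Z_p$, and of $\Z_\ell$. Accordingly, write $\chi=\chi_0\chi_1\rho$ for $\chi\in\mathcal X_S$. We call a function $b\colon\mathcal X_S\to\overline\Q_\ell$ an \emph{asymptotic unit} if it satisfies the following conditions:
\begin{enumerate}[(i)]
\item $v(b(\chi))=0$ whenever $\chi_1$ lies outside a certain finite set;
\item for every $\delta>0$, we have $|v(b(\chi))|<\delta$ for all but finitely many $\chi$.
\end{enumerate}
These conditions are unaffected by changing finitely many values. They are preserved by products and quotients. A function congruent modulo $\varpi\Zbar$ to an asymptotic unit is again one.

We use the following three known results.
\begin{itemize}
\item[(F)] (Washington \cite{Was78}, Friedman \cite{Frie}.) Let $k/\Q$ be a finite abelian extension, and let $S'$ be a finite set of primes with $\ell\notin S'$. The $\ell$-part of the class number is bounded in the layers of the compositum of the cyclotomic $\Z_p$-extensions of $k$ for $p\in S'$.
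\item[(I)] (Iwasawa; \cite[Theorem 7.10]{Was97}.) Let $\xi$ be an odd Dirichlet character whose conductor is not divisible by $\ell^2$, and let $\omega_\ell$ be the Teichm\"uller character. If $\xi\ne\omega_\ell^{-1}$, there is $G_\xi\in\Z_\ell[\xi][[T]]$ with
\[
G_\xi(\zeta_\rho-1)=(1-\xi\rho(\ell))\,L(0,\xi\rho)\quad\text{for all }\rho .
\]
Here $\zeta_\rho$ is a root of unity of the same order as $\rho$. If $\xi=\omega_\ell^{-1}$, the same holds with $G_\xi$ a unit power series divided by a distinguished polynomial of degree one.
\item[(FW)] (Ferrero--Washington \cite{Fe--Wa}.) Each $G_\xi$ has $\mu$-invariant $0$.
\end{itemize}

\begin{lem}\label{lem:Bernoulli}
Let $\theta$ be a Dirichlet character unramified at $\ell$ with the parity of $\theta_1$. Then $\chi\mapsto L(0,\theta\chi)$ and $\chi\mapsto L(0,\theta\chi^{-1})$ are asymptotic units.
\end{lem}
\begin{proof}
It suffices to treat the first function, and we may fix $\chi_0$. Put $\xi=\theta\chi_0\chi_1$. Apply (F) to the field $k$ cut out by $\theta\chi_0$, with $S'=S\setminus\{\ell\}$.

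The relative class number of a layer is the product of the values $L(0,\cdot)$ at its odd characters, times a power of $2$ and the number of its roots of unity. These values are $\ell$-integral, except possibly at the finitely many characters of $\ell$-power conductor. They lie in an extension of $\Q_\ell$ of finite ramification index. So (F) implies that $L(0,\xi)$ is a unit for all but finitely many $\chi_1$.

The number $1-\xi(\ell)$ is also a unit for all but finitely many $\chi_1$, because $\ell$ topologically generates an open subgroup of $\prod_{p\in S'}\Z_p^\times$. For such $\chi_1$, the power series $G_\xi$ has unit constant term. Hence $L(0,\xi\rho)$ is a unit for every $\rho$. This proves (i).

For each of the remaining $\chi_1$, (FW) and the Weierstrass preparation theorem show that $v(G_\xi(\zeta_\rho-1))\to0$ as the order of $\rho$ grows. This proves (ii).
\end{proof}

\begin{lem}\label{lem:Euler}
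Let $\psi$ be a narrow ray class character, $\fr q\nmid\ell$ a prime of $F$, and $\alpha\in\Zbar$. Then $\chi\mapsto1-\alpha\cdot(\psi\chi_F)(\fr q)$ is an asymptotic unit. Here $\psi\chi_F$ is taken to be primitive.
\end{lem}
\begin{proof}
We may assume that $\alpha$ is a unit. Let $q$ be the residue characteristic of $\fr q$. Write $\chi=\chi_q\chi^{(q)}$, with conductors a power of $q$ and prime to $q$, respectively. If $\psi\chi_F$ is ramified at $\fr q$, the function has the value $1$. Otherwise $\chi_q$ lies in a finite set, so we may fix it. The function is then $1-\alpha'\chi^{(q)}(N(\fr q))$ for a fixed unit $\alpha'$.

The integer $N(\fr q)$ topologically generates an open subgroup of $\prod_{p\in S\setminus\{q\}}\Z_p^\times$. If the value is not a unit, then the prime-to-$\ell$ part of the root of unity $\chi^{(q)}(N(\fr q))$ is determined by $\alpha'$. This leaves finitely many $\chi_1$. For these, the $\ell$-power part $\zeta$ of this root of unity has order tending to infinity with that of $\rho$. The valuation of the value is eventually $v(\zeta-1)$, which tends to $0$.
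\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\chi\in\mathcal X_S$. Then $\psi_1\chi_F$ is totally odd, and the functional equation gives
\[
\tau(\psi_1^{-1}\chi_F^{-1})\,\frac{L_F(1,\psi_1\chi_F)}{(2\pi i)^n}\sim L_F(0,\psi_1^{-1}\chi_F^{-1}).
\]
Local Gauss sums away from $\ell$ are $\ell$-adic units, and $\psi_1$ is unramified at $\ell$. So $\tau(\chi_F^{-1})\sim\tau(\psi_1^{-1}\chi_F^{-1})$. Since $F/\Q$ is abelian, we obtain
\begin{align*}
\tau(\chi_F^{-1})\frac{D(1,\E^\flat,\chi_F)}{(2\pi i)^n}\sim{}&
\prod_{\sigma}L(0,\sigma\theta_1^{-1}\chi^{-1})\,L(0,\sigma\theta_2\chi)\\
&\times\prod_{\fr q\mid\fr n}\Bigl(1-\frac{(\psi_1\chi_F)(\fr q)}{N(\fr q)}\Bigr)\bigl(1-(\psi_2\chi_F)(\fr q)\bigr).
\end{align*}
Here $\sigma$ runs over the characters of $\mathrm{Gal}(F/\Q)$. They are even and unramified at $\ell$. By Lemmas \ref{lem:Bernoulli} and \ref{lem:Euler}, the right-hand side is an asymptotic unit.

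Apply Theorem \ref{thm:cong} with a prime $\fr r$ not lying above $S$. The factor $\chi_F(\fr r)-\lambda$ is an asymptotic unit by Lemma \ref{lem:Euler}, and the map $\chi\mapsto\chi_F$ has finite fibers. It follows that
\[
\chi\mapsto\tau(\chi_F^{-1})\,D(1,\f^\flat,\chi_F)/\Omega
\]
is an asymptotic unit. This function is $\mathcal L(\chi)$ times finitely many factors $1-\alpha\chi_F(\fr q)$, with $\fr q\mid\fr n$ and $\alpha\in\Zbar$ independent of $\chi$. By Lemma \ref{lem:Euler} again, $\mathcal L$ is an asymptotic unit. This is assertion (2).

In particular, $D(1,\f,\chi_F)\ne0$ for all but finitely many $\chi$. The function $D(s,\f,\chi_F)$ is the entire function $L(s,\f\otimes\chi_F)$ times finitely many polynomials in the $N(\fr q)^{-s}$. This proves (1).

If $\f$ is ordinary at $p$, its cyclotomic $p$-adic $L$-function is a bounded measure on $\Z_p^\times$. Its value at a sufficiently ramified character $\chi$ is a non-zero multiple of $\mathcal L(\chi)$ (see \cite{Dim13}). So it is non-zero on the branches in (3).

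Finally, (Eis) shows that $\f$ is ordinary at $\ell$. For $p=\ell$ and the period $\Omega$, the multiple is an $\ell$-adic unit. The $\mu$-invariant of a non-zero bounded power series is the limit of the valuations of its values at $\zeta-1$, as the order of $\zeta\in\mu_{\ell^\infty}$ tends to infinity. By (2), this limit is $0$. This proves (3). \qed

\section{Examples}\label{sec:examples}

\subsection{Newforms over fields of arbitrary degree}

In this subsection, we show that Theorem \ref{thm:main} applies to forms that do not come from a smaller field. The construction of congruences from the mass formula follows K.\,Martin \cite{Mar}.

\begin{prop}\label{prop:exist}
Let $F$ be a real abelian field of degree $n\ge2$, and let $\ell\ge n+2$ be unramified in $F$. There are infinitely many newforms $\f$ that satisfy {\rm(Eis)} with $\psi_1=\psi_2=\mathbf 1$ and for which $\mathrm{Ind}_F^\Q\rho_\f$ is irreducible.
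\end{prop}
\begin{proof}
Let $q$ be a prime that splits completely in $F$ and is congruent to $1$ modulo a large power of $\ell$. Let $\fr q$ be a prime above $q$. Put $\fr D=\fr q$ if $n$ is odd, and $\fr D=\fr q\fr q'$ for some prime $\fr q'\nmid q\ell$ if $n$ is even.

Let $I$ be the set of right ideal classes of a maximal order in the totally definite quaternion algebra of discriminant $\fr D$. For $x\in I$, let $w_x$ be the index of $\fr o^\times$ in the unit group of the left order of $x$. Then $\ell\nmid w_x$, since $F$ does not contain $\Q(\mu_\ell)^+$.

Let $h$ and $h^+$ be the class number and the narrow class number of $F$. By Eichler's mass formula, the sum of $1/w_x$ over any fiber of the reduced norm $I\to\mathrm{Cl}^+(\fr o)$ is
\[
2^{1-n}\,|\zeta_F(-1)|\,\frac h{h^+}\prod_{\fr p\mid\fr D}(N(\fr p)-1).
\]
This is divisible by $\ell$, by the choice of $q$. So the constant function $1$ on $I$ is congruent modulo $\ell$ to a $\Z_\ell$-valued function whose weighted sum over every fiber is zero.

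Such functions form a Hecke-stable lattice in the space of cusp forms on $I$. The constant function has eigenvalues $T(\fr p)=1+N(\fr p)$ and $S(\fr p)=1$ for $\fr p\nmid\fr D$. By \cite[Lemme 6.11]{Del--Se} and the Jacquet--Langlands correspondence, there is a newform $\f$ of level $\fr D$ satisfying (Eis).

The representation $\rho_\f$ is irreducible. It is ramified at $\fr q$ and at no other prime above $q$. Hence its conjugates under $\mathrm{Gal}(F/\Q)$ are pairwise non-isomorphic, and the induced representation is irreducible. Varying $q$ gives infinitely many forms.
\end{proof}

For these forms, Theorem \ref{thm:main} concerns odd characters. After twisting $\f$ by an odd Dirichlet character unramified at $\ell$, it concerns even characters. It then covers the cyclotomic $\Z_p$-extension of $F$ for every $p$.

\subsection{Elliptic curves}

\begin{cor}\label{cor:elliptic}
Let $F$ be a real abelian field of degree $n\ge2$, and let $\ell\ge n+2$ be unramified in $F$. Let $A/F$ be a modular elliptic curve with a rational point of order $\ell$ and good reduction above $\ell$. Let $F'/F$ be a finite abelian $\ell$-extension unramified above $\ell$. Then, for every finite set $S$ of primes,
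\[
L(A/F',\chi_{F'},1)\neq0
\]
for all but finitely many odd Dirichlet characters $\chi$ unramified outside $S\cup\{\infty\}$.
\end{cor}
\begin{proof}
The point of order $\ell$ has non-zero reduction at every prime of good reduction. This includes the primes above $\ell$, since their ramification index is $1<\ell-1$. Hence the newform $\f$ of $A$ satisfies $C(\fr q,\f)\equiv1+N(\fr q)\pmod\ell$ at all these primes. So (Eis) holds with $\psi_1=\psi_2=\mathbf 1$.

Every character $\eta$ of $\mathrm{Gal}(F'/F)$ is unramified at $\ell$ and trivial modulo $\varpi$. Thus the newform attached to $\f\otimes\eta$ satisfies (Eis) with the same characters. Since
\[
L(A/F',\chi_{F'},s)=\prod_\eta L(s,\f\otimes\eta\chi_F),
\]
the assertion follows from Theorem \ref{thm:main} (1).
\end{proof}

The modularity of $A$ is automatic here, by \cite[Theorem A]{Ski--Wi}. The modular curves $X_1(5)$ and $X_1(7)$ are rational, so the corollary applies to infinitely many elliptic curves over $F$ when $\ell=5$ and $n\le3$, or $\ell=7$ and $n\le5$. The field $F'$ need not be abelian over $\Q$. For instance, one may take $A=X_0(11)$, $\ell=5$, and $F'$ any totally real dihedral field of degree $2\cdot5^k$ unramified at $5$.

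\end{document}
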